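\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}:}

\begin{document}

\title{The Exact Cost of Ordered Bad Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Spiegler's model of behavioral causal inference, decision makers estimate the effect of their action from data that their own choices generate, and different types use different control variables. He bounds the equilibrium welfare loss by $\gamma(1-\gamma)$, where $\gamma$ is the frequency of a preference shock, when the sets of controls are nested and the outcome is independent of the controls given the shock. I drop the restriction on the outcome and characterize the joint distributions of preferences and actions that equilibrium can sustain. With $n$ nested sets of controls, the tight bound on the loss is the maximum of $(1-r)/(1+n(r^{-1/n}-1))$ over $r\leq\min\{\gamma,1-\gamma\}$. It is below $0.318$ for all $n$ and $\gamma$. I also obtain the tight bound for ordered types who may adjust for variables they do not observe. That bound tends to the non-equilibrium benchmark as $n$ grows.
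\end{abstract}

\newpage

\section{Introduction}

A person who wants to know whether some action pays can compare the outcomes of those who took it with the outcomes of those who did not, holding a few background variables fixed. If he picks the wrong variables, he may perceive an effect where there is none. His choice then enters the data from which others learn. How costly can such errors be in a steady state?

Spiegler (2023) introduced a model for this question.\footnote{A revised version was published as Spiegler (2025). Results and open problems are quoted from, and numbered as in, the May 2023 version.} A decision maker (DM) chooses a binary action $a$, which has no effect on the outcome $y$. His favorite action is $t$, where $\Pr(t=1)=\gamma$, and acting against it costs $c\in(0,1)$. Each of $n$ data types estimates the effect of $a$ on $y$ using his own controls. He conditions on those he observes and adjusts for the others. A type who only conditions is called \textit{simple}.

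Spiegler's main finding is that equilibrium limits the damage when the types are ordered by their controls. For $\gamma=0$, the loss is zero (his Proposition 1). For $\gamma\in(0,1)$, it is at most $\gamma(1-\gamma)$ (his Proposition 3), under two assumptions: the types are simple, and $y$ is independent of the controls given $t$. The second assumption denies the controls any direct bearing on the outcome, although such a bearing is the usual reason to control for a variable. Spiegler asks what happens without either assumption. The following example shows that the bound has to change.\bigskip

\noindent\textit{Example 1.1}

\noindent Let $a=1$ stand for taking a useless supplement and $y=1$ for good health. Half the population is old. They dislike the supplement and are in poor health. Among the young, one half like the supplement and are healthy, while the other half dislike it and are healthy with probability $\frac13$. Thus $\gamma=\frac14$. Type 1 controls for age and type 2 controls for nothing. Let $c<\frac13$.

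Suppose that type 1 takes the supplement if and only if he is young, and that type 2 always takes it. The rare young person who abstains by mistake is one who dislikes the supplement. Type 1 therefore estimates an effect of $\frac23-\frac13=\frac13$ among the young, and zero among the old. Type 2 sees that abstainers, who are old, are never healthy, and so his estimate is at least $\frac13$. Both types are best-replying. When type 1 is rare and $c$ is near $\frac13$, the loss is near $\frac13\cdot\frac34=\frac14$, whereas $\gamma(1-\gamma)=\frac3{16}$. $\square$\bigskip

In the example, the error of the better informed type supplies the evidence for a larger error by the other type. One might expect a long enough chain of this kind to destroy all protection. This paper determines exactly how far the chain can go.

For $n$ simple types with nested controls, Proposition \ref{p:nested} shows that among the DMs who take any given action, a fraction of at least
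\[
\rho_n(c)=\left(1+\frac{1-c}{nc}\right)^{-n}>e^{-(1-c)/c}
\]
are right to take it. Provided every type has at least one control, equilibrium places no other restriction on the distribution of $(t,a)$. This yields the tight bound on the loss for every $n$, $\gamma$ and $c$. The worst case over $c$ is
\[
L_n(\gamma)=\max_{0<r\leq\min\{\gamma,1-\gamma\}}\frac{1-r}{1+n(r^{-1/n}-1)} .
\]
We have $L_1(\gamma)=\gamma(1-\gamma)$ and $L_2(\frac14)=\frac14$, so Example 1.1 is extremal. Moreover, $L_n(\gamma)<0.318$ for all $n$ and $\gamma$. Nested controls thus protect the DM whatever determines the outcome, and however many types there are.

Proposition \ref{p:ordered} gives the corresponding characterization for ordered types who need not be simple. The probability of a correct action is now at least $c^n$, and this cannot be improved. Proposition \ref{p:cycle} shows that without an ordering, there is no restriction at all. The table lists the supremum of the loss over $\gamma$, $c$ and all type spaces in each class.
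\[
\begin{array}{l|ccc}
 & n=1 & n=2 & n\rightarrow\infty\\ \hline
\text{nested, simple} & 1/4 & 0.278 & 0.318\\
\text{ordered} & 1/4 & 0.385 & 1\\
\text{not ordered} & - & 1 & 1
\end{array}
\]

The model and the ordering of types are Spiegler's, and the last row of the table extends his Propositions 2 and 5. I know of no earlier tight bound for the first two rows when $n\geq2$. As he explains, the equilibrium concept can be cast in the frameworks of Jehiel (2005), Spiegler (2016) and Esponda and Pouzo (2016). Eliaz et al.\ (2021) conduct a related worst-case analysis of the correlations that a misspecified model can produce from exogenous data. Ambuehl et al.\ (2026) survey the wider literature. My constructions combine subpopulations in the manner of the concavification argument of Kamenica and Gentzkow (2011).

\section{A Model}

The model is that of Spiegler (2023). The preference type $t$, the action $a$ and the outcome $y$ take values in $\{0,1\}$. The exogenous variables $x=(x_1,\ldots,x_K)$ take finitely many values. The distribution $p(t,x,y)$ is \textit{arbitrary}, and $\gamma=p(t=1)$. The DM's payoff is $y-c\cdot\mathbf{1}[a\neq t]$, where $c\in(0,1)$.

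The set of data types is $N=\{1,\ldots,n\}$. Type $i$ is a pair of sets $C_i\subseteq D_i\subseteq\{1,\ldots,K\}$, and different types are different pairs. He observes $x_{C_i}$ and has data on $x_{D_i}$. He is simple if $C_i=D_i$. The data type is drawn from $\lambda\in\Delta(N)$, independently of $(t,x,y)$. A strategy $\sigma_i(a\mid t,x)$ depends on $x$ only through $x_{C_i}$. A strategy profile induces the joint distribution
\[
p(t,x,y,a)=p(t,x,y)\sum_i\lambda_i\sigma_i(a\mid t,x).
\]
For a set $M$ of variables, an \textit{$M$-cell} is an event of positive probability that fixes the value of $x_M$. Type $i$'s estimate of the causal effect, at a $C_i$-cell $v$, is
\begin{equation}\label{e:delta}
\Delta_i(v)=\sum_{w}p(w\mid v)\bigl(\E[y\mid a=1,w]-\E[y\mid a=0,w]\bigr),
\end{equation}
where $w$ ranges over the $D_i$-cells in $v$. Action $1$ is subjectively optimal at $t=0$ if $\Delta_i\geq c$, and at $t=1$ if $\Delta_i\geq-c$. Action $0$ is subjectively optimal under the reverse weak inequalities.

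\begin{definition}
An $\varepsilon$-equilibrium is a full-support profile in which any action with probability above $\varepsilon$ is subjectively optimal, and
\begin{equation}\label{e:mono}
\sigma_i(1\mid t=1,x)\geq\sigma_i(1\mid t=0,x)\quad\text{for all }i,x.
\end{equation}
An equilibrium is a limit of $\varepsilon$-equilibria as $\varepsilon\rightarrow0$.
\end{definition}

Since the action does not affect the outcome, the expected welfare loss is $c\cdot p(a\neq t)$. I will describe the whole distribution of $(t,a)$, denoted $\pi=(\pi_{ta})$.

\begin{definition}
Fix $N$, $c$ and $\gamma\in(0,1)$. A distribution $\pi$ is attainable if it is a limit of equilibrium distributions of $(t,a)$, where $\lambda$, the ranges of the $x_k$ and $p(x,y\mid t)$ may vary along the sequence.
\end{definition}

\begin{definition}
The types are ordered if they can be enumerated so that $D_i\supseteq C_j$ whenever $i\leq j$. I always use such an enumeration.
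\end{definition}

Simple types are ordered if and only if they are nested: $C_1\supset\cdots\supset C_n$. In general, Spiegler writes $iPj$ for $D_i\supseteq C_j$ and requires $P$ to be complete and quasitransitive. By his Lemma 1, the types are then ordered. The present condition is slightly weaker.\footnote{The types $(\{1\},\{1,2,3\})$, $(\{2\},\{2,3\})$, $(\{3\},\{1,3\})$ are ordered, but $P$ is not quasitransitive. Spiegler's Proposition 2 is stated for every failure of quasitransitivity. Its proof uses a cycle in the strict part of $P$, and so it does not cover this example.}\bigskip

\noindent\textit{Comment: Trembles.} Best-replying already implies (\ref{e:mono}) in the limit, so this condition only restricts trembles. Spiegler does not include it in his definition, but he uses it in his Example 4.1 and in the proof of his Proposition 3. It is indispensable for both his bound and mine. To see this, take one type with no controls, and let $y=t$ and $c<\gamma$. Suppose he plays $1$ with probability $\varepsilon$ at $t=0$ and $\varepsilon^2$ at $t=1$, which violates (\ref{e:mono}). His estimate tends to $-\gamma$, which sustains $a=0$ at both values of $t$. The loss is $c\gamma$, and it can be arbitrarily close to one.

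\section{Analysis: Preliminaries}

Write $\bar a=1-a$ and $\kappa=(1-c)/c$. For $r\in[0,1]$, write $\underline r=\min\{r,1-r\}$.

\subsection{Removing errors one type at a time}

Both upper bounds rest on the following device. Delete from the population those DMs of types $i+1,\ldots,n$ who would take action $a$ regardless of their taste, and let $f_i^a$ be the frequency of $a$ among those who remain. Then $f_n^a$ is actual behavior, and $f_0^a$ involves no mistaken use of $a$. Type $i$'s best-reply condition limits the step from $f_{i-1}^a$ to $f_i^a$.

\begin{lemma}\label{l:peel}
Suppose the types are ordered, and fix an equilibrium. For each action $a$, there are functions $f_0^a,\ldots,f_n^a$ of $(t,x)$ with values in $[0,1]$, and events $B_1^a,\ldots,B_n^a$, where $B_i^a$ is a union of $C_i$-cells, such that:

(i) $f_0^a\leq\cdots\leq f_n^a=p(a\mid t,x)$. Also, $f_0^a=0$ when $t\neq a$, and $f_i^a=f_{i-1}^a$ outside $B_i^a$.

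(ii) If type $i$ is simple and $v\subseteq B_i^a$ is a $C_i$-cell, then for some $\delta\in[0,1]$,
\[
\E[f_{i-1}^a(y-\delta)\mid v]=\E[f_i^a(y-\delta)\mid v]\geq c\,\E[f_i^a\mid v].
\]

(iii) For every $i\in N$, $\ \E[f_i^a-f_{i-1}^a]\leq\kappa\,\E[yf_{i-1}^a+(1-y)f_{i-1}^{\bar a}]$.

(iv) $\E[f_n^a-f_{n-1}^a]\leq\kappa\,\E[yf_{n-1}^a]$.
\end{lemma}

\begin{proof}
I prove these statements for an $\varepsilon$-equilibrium, up to an additive error of $\varepsilon$ in the last claim of (i) and in (iii) and (iv). This suffices. The model is finite, so along a subsequence of $\varepsilon$-equilibria the events $B_i^a$ are constant, and the functions $f_i^a$ and the numbers $\delta$ converge.

\step{1} Definitions and part (i).

Let $q^a=p(a\mid t,x)$, and define
\[
s_i^a=\sigma_i(a\mid t=\bar a,x),\qquad b_i^a=\sum_{j>i}\lambda_js_j^a,\qquad f_i^a=\frac{q^a-b_i^a}{1-b_i^a}.
\]
Full support gives $b_i^a<1$. By (\ref{e:mono}), $q^a\geq b_0^a$, with equality when $t\neq a$. Since $b_i^a$ decreases in $i$ and $b_n^a=0$, we obtain $0\leq f_0^a\leq\cdots\leq f_n^a=q^a$, and $f_0^a=0$ when $t\neq a$. Furthermore,
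\begin{equation}\label{e:comp}
1-f_i^a=\frac{q^{\bar a}}{1-b_i^a},\qquad f_i^a-f_{i-1}^a=\frac{\lambda_is_i^a}{1-b_i^a}\,(1-f_{i-1}^a)\leq s_i^a,
\end{equation}
where the inequality uses $1-b_i^a\geq\lambda_i$.

For a $D_i$-cell $w$, let $d(w)=\E[y\mid a,w]-\E[y\mid\bar a,w]$. Let $B_i^a$ be the union of the $C_i$-cells on which the average of $d$ is at least $c$. Outside $B_i^a$, action $a$ is not optimal at $t=\bar a$. Hence $s_i^a\leq\varepsilon$ there, and so $f_i^a-f_{i-1}^a\leq\varepsilon$.

\step{2} Part (ii).

Because the types are ordered, $b_{i-1}^a$, $b_i^a$ and $b_{i-1}^{\bar a}$ are constant on each $D_i$-cell $w$. Let $\delta=\E[y\mid\bar a,w]$, so that $\E[q^{\bar a}(y-\delta)\mid w]=0$. By (\ref{e:comp}), the functions $1-q^a$, $1-f_{i-1}^a$ and $1-f_i^a$ are constant multiples of $q^{\bar a}$ on $w$. Therefore,
\begin{equation}\label{e:id}
p(a\mid w)\,d(w)=\E[q^a(y-\delta)\mid w]=\E[f_{i-1}^a(y-\delta)\mid w]=\E[f_i^a(y-\delta)\mid w],
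\end{equation}
as the three expectations all equal $\E[y-\delta\mid w]$. If type $i$ is simple and $w\subseteq B_i^a$, then $d(w)\geq c$. Since $p(a\mid w)\geq\E[f_i^a\mid w]$, part (ii) follows.

\step{3} Part (iii).

Let $g=yf_{i-1}^a+(1-y)f_{i-1}^{\bar a}$. On a $D_i$-cell $w$ we have $p(\bar a\mid w)\leq1-b_{i-1}^a$. By (\ref{e:comp}), $q^{\bar a}/p(\bar a\mid w)\geq1-f_{i-1}^a$. Likewise, $q^a/p(a\mid w)\geq1-f_{i-1}^{\bar a}$. Hence
\[
d(w)=1-\E\left[(1-y)\frac{q^a}{p(a\mid w)}+y\frac{q^{\bar a}}{p(\bar a\mid w)}\;\Big|\;w\right]\leq\E[g\mid w].
\]
Averaging over $B=B_i^a$ gives $c\,p(B)\leq\E[g\mathbf{1}_B]$. Also, $f_i^a\leq q^a\leq1-f_{i-1}^{\bar a}$, so that $f_i^a-f_{i-1}^a\leq1-g$. Thus
\[
\E[(f_i^a-f_{i-1}^a)\mathbf{1}_B]\leq p(B)-\E[g\mathbf{1}_B]\leq\kappa\,\E[g].
\]
The complement of $B$ contributes at most $\varepsilon$.

\step{4} Part (iv).

Fix a $C_n$-cell $v\subseteq B_n^a$. Write $f=f_{n-1}^a$ and $b=b_{n-1}^a$. Then $b$ is constant on $v$, and $f_n^a-f=b(1-f)$. We may assume $b>0$. For a $D_n$-cell $w\subseteq v$, let $A(w)=\E[yf\mid w]$. Then $p(a\mid w)\geq b+(1-b)A(w)$, and (\ref{e:id}) gives
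\[
d(w)\leq\frac{A(w)}{b+(1-b)A(w)}.
\]
The right-hand side is concave in $A(w)$. By Jensen's inequality, $A=\E[yf\mid v]$ satisfies $c\leq A/(b+(1-b)A)$, which is the same as $b(1-A)\leq\kappa A$. Hence $\E[f_n^a-f\mid v]\leq b(1-A)\leq\kappa A$. Sum over $v$. Again, the complement of $B_n^a$ contributes at most $\varepsilon$.
\end{proof}

\subsection{A family of polytopes}

For $\rho\in(0,1)$ and $\theta\in[0,1)$, let $\Pi(\rho,\theta)$ be the set of distributions $\pi$ such that
\[
G_1+\theta G_0\geq0\quad\text{and}\quad G_0+\theta G_1\geq0,\qquad\text{where }G_a=\pi_{aa}-\rho(\pi_{0a}+\pi_{1a}).
\]
In particular, $\Pi(\rho,0)$ consists of the distributions under which each action is correct with conditional probability at least $\rho$. Define
\[
\phi=\frac{\theta(1-\rho)}{\rho+\theta(1-\rho)}\leq1-\rho ,
\]
and consider three distributions:
\[
O_1:\ \pi_{11}=1;\qquad H_1:\ (\pi_{11},\pi_{01})=(\rho,1-\rho);\qquad T_1:\ (\pi_{00},\pi_{01})=(1-\phi,\phi).
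\]
Their \textit{mirror images} $O_0,H_0,T_0$ are obtained by exchanging the labels $0$ and $1$ in both $t$ and $a$.

\begin{lemma}\label{l:poly}
$\Pi(\rho,\theta)$ is the convex hull of these six distributions. The largest probability of $a\neq t$ among its members with $\pi(t=1)=\gamma$ is
\begin{equation}\label{e:env}
\phi+(1-\rho-\phi)\min\{1,\underline\gamma/\underline\rho\}.
\end{equation}
\end{lemma}

\begin{proof}
Substitution shows that all six belong to $\Pi(\rho,\theta)$. Conversely, let $\pi\in\Pi(\rho,\theta)$. If $G_0,G_1\geq0$, subtract $H_1$ with weight $\pi_{01}/(1-\rho)$ and $H_0$ with weight $\pi_{10}/(1-\rho)$. What remains is the mass $G_a/(1-\rho)$ on each $(a,a)$.

Otherwise, by symmetry, suppose $G_1<0$. Then $G_0>0$. Subtract $H_1$ with weight $\pi_{11}/\rho$ and $H_0$ with weight $\pi_{10}/(1-\rho)$. What remains is $-G_1/\rho$ on $(0,1)$ and $G_0/(1-\rho)$ on $(0,0)$. The ratio of these masses is at most $\theta(1-\rho)/\rho=\phi/(1-\phi)$. The remainder is thus a nonnegative combination of $T_1$ and $O_0$.

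Finally, the pairs $(\pi(t=1),\pi(a\neq t))$ of the six distributions are $(0,0)$, $(1,0)$, $(\rho,1-\rho)$, $(1-\rho,1-\rho)$, $(0,\phi)$ and $(1,\phi)$. Expression (\ref{e:env}) is their upper concave envelope.
\end{proof}

\subsection{Building equilibria}\label{s:build}

The lower bounds are assembled from \textit{blocks}. A block is a finite set of states, each with a mass, a value of $(t,x)$ and a mean outcome. It also prescribes, for each type $i$ and $C_i$-cell, either a constant action or $a=t$. A type departs from his prescription with probability $\varepsilon^2$ if it agrees with $t$, and with probability $\varepsilon$ otherwise. These trembles satisfy (\ref{e:mono}). The prescriptions form an equilibrium if, for all small $\varepsilon$, $\Delta_i>c$ where type $i$ is to play $1$ regardless of $t$, $\Delta_i<-c$ where he is to play $0$ regardless of $t$, and $\Delta_i=0$ elsewhere. Note that a $D_i$-cell with a single state contributes zero to (\ref{e:delta}).

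The mirror image of an equilibrium block (with $y$ unchanged) is an equilibrium block. A single state in which all types play $a=t$ produces $O_0$ or $O_1$. Blocks that use the same $\lambda$ can be mixed in any proportions, provided every type observes which block he is in, because each estimate then depends on one block only. If a sequence of such mixtures converges to $\pi$, with $\pi(t=1)=\gamma\in(0,1)$, we can make $p(t=1)$ exactly $\gamma$ by adding a vanishing mass of $O_0$ or $O_1$. It therefore suffices to approximate the extreme points.

For ordered types I take $\lambda_i$ proportional to $\eta^{n-i}$, for small $\eta>0$. The phrase \textit{in the limit} means that first $\varepsilon\rightarrow0$ and then $\eta\rightarrow0$. In the limit, the distribution of $(t,a)$ is that generated by type $n$.

\begin{lemma}\label{l:cell}
Let $w$ be a set of states of a block, in all of which types $i,\ldots,n$ play $1$. Suppose $w$ contains a state $s$ where $t=0$ and types $1,\ldots,i-1$ play $0$. Suppose that in each other state of $w$, either $t=1$ and all types play $1$, or $i\geq2$ and type $i-1$ plays $1$. Then, in the limit,
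\[
\E[y\mid a=1,w]-\E[y\mid a=0,w]=\E[y\mid w]-\E[y\mid s].
\]
\end{lemma}

\begin{proof}
The probability of $a=1$ tends to one in every state of $w$, so $\E[y\mid a=1,w]\rightarrow\E[y\mid w]$. If $i\geq2$, then after $\varepsilon\rightarrow0$ the probability of $a=0$ is at least $\lambda_{i-1}$ at $s$, and at most $\lambda_1+\cdots+\lambda_{i-2}=o(\lambda_{i-1})$ elsewhere. If $i=1$, it is $\varepsilon$ at $s$ and $\varepsilon^2$ elsewhere. In both cases, the distribution conditional on $a=0$ concentrates on $s$.
\end{proof}

\section{Analysis: Nested Controls}

In this section all types are simple. Recall that $\rho_n(c)=(1+\kappa/n)^{-n}$.

\begin{proposition}\label{p:nested}
Suppose the types are simple and $C_1\supset\cdots\supset C_n$. In every equilibrium, the distribution of $(t,a)$ belongs to $\Pi(\rho_n(c),0)$. If $C_n\neq\emptyset$, every member of this set with $\pi(t=1)=\gamma\in(0,1)$ is attainable.
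\end{proposition}

\begin{proof}
For the first claim, fix an equilibrium and an action $a$, and omit the superscript $a$ in Lemma \ref{l:peel}. Write $\E_v[Z]=\E[Z\mathbf{1}_v]$. Let $C_0=\{1,\ldots,K\}$, so that each $C_i$-cell is a union of $C_{i-1}$-cells. For $z\in[0,1]$ and $i\geq0$, define
\[
\psi_i(z)=c\left(\frac{ic+1-z}{(i+1)c}\right)^{i+1}.
\]
This function decreases in $z$. Also, $\psi_0(z)=1-z$ and $\psi_{n-1}(0)=c/\rho_n(c)$.

\step{1} For $i\geq1$ and $0\leq z\leq\delta\leq1$,
\begin{equation}\label{e:amgm}
\left(1+\frac{\delta-z}{c}\right)\psi_{i-1}(\delta)\leq\psi_i(z).
\end{equation}

Apply the inequality of arithmetic and geometric means to the number $(c+\delta-z)/c$ and $i$ copies of $((i-1)c+1-\delta)/(ic)$. Their sum is $(ic+1-z)/c$, which gives (\ref{e:amgm}). Taking $\delta=z$ shows that $\psi_{i-1}\leq\psi_i$.

\step{2} For $i=0,\ldots,n$, every $C_i$-cell $v$ and every $z\in[0,1]$,
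\begin{align}
\E_v[f_i(y-z)]&\leq\psi_i(z)\,\E_v[f_0],\label{e:A}\\
\rho_n(c)\,\E_v[f_i]&\leq\E_v[f_0].\label{e:B}
\end{align}

Both are immediate for $i=0$. Suppose they hold for $i-1$. By summing over subcells, the inequalities for $f_{i-1}$ also hold on every $C_i$-cell $v$. If $v$ lies outside $B_i$, then $f_i=f_{i-1}$ on $v$, and we are done. Otherwise, take $\delta$ from Lemma \ref{l:peel}(ii), and let $S=\E_v[f_i(y-\delta)]=\E_v[f_{i-1}(y-\delta)]$. Then
\begin{equation}\label{e:S}
c\,\E_v[f_i]\leq S\leq\psi_{i-1}(\delta)\,\E_v[f_0].
\end{equation}
Since $\psi_{i-1}(\delta)\leq\psi_{n-1}(0)$, this proves (\ref{e:B}). For $z\geq\delta$,
\[
\E_v[(f_i-f_{i-1})(y-z)]=(\delta-z)\,\E_v[f_i-f_{i-1}]\leq0,
\]
so (\ref{e:A}) follows from the inductive hypothesis and $\psi_{i-1}\leq\psi_i$. For $z<\delta$, (\ref{e:S}) and (\ref{e:amgm}) give
\[
\E_v[f_i(y-z)]=S+(\delta-z)\,\E_v[f_i]\leq\left(1+\frac{\delta-z}{c}\right)S\leq\psi_i(z)\,\E_v[f_0].
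\]
This completes the induction.

Now sum (\ref{e:B}) over the $C_n$-cells. By Lemma \ref{l:peel}(i), $\E[f_n]=p(a)$ and $\E[f_0]\leq\pi_{aa}$. Hence $G_a\geq0$, which is the first claim.

\step{3} Attainability.

Choose one variable in $C_i\setminus C_{i+1}$ for each $i<n$, and one in $C_n$. Call them $x_1,\ldots,x_n$, and hold all other variables constant. Let $x_n$ identify the block. Since $\theta=0$, we have $T_1=O_0$ and $T_0=O_1$. So it only remains to approximate $H_1$.

Fix $\hat c\in(c,1)$, and let $\mu=(1-\hat c)/n$. The states are $0,1,\ldots,n$. In state $0$, $t=y=1$. In state $j\geq1$, $t=0$ and the mean outcome is $1-\hat c-j\mu=(n-j)\mu$. The set $\{0,\ldots,j\}$ has mass $(\hat c/(\hat c+\mu))^{n-j}$. By induction,
\[
\E[y\mid\{0,\ldots,j\}]=\frac{\hat c\,(1-(j-1)\mu)+\mu\,(1-\hat c-j\mu)}{\hat c+\mu}=1-j\mu .
\]
For $i<n$, let $x_i$ be the indicator of $\{0,\ldots,i\}$. The cells of any type $i$ are then $\{0,\ldots,i\}$ and the singletons $\{j\}$, $j>i$. He is to play $1$ on the first cell and $a=t$ on the others.

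His estimate on the singletons is zero. On the first cell, Lemma \ref{l:cell} with $s=i$ shows that in the limit it is $(1-i\mu)-(1-\hat c-i\mu)=\hat c>c$. We thus have an equilibrium for all small $\eta$. Type $n$ always plays $1$, and $p(t=1)=\rho_n(\hat c)$. Letting $\eta\rightarrow0$ and then $\hat c\downarrow c$ yields $H_1$.
\end{proof}

The construction shows why the chain of errors runs out. Each type extends the region in which $a=1$ is played by adding states with worse outcomes. To enlarge the region by the factor $1+\mu/c$, he must lower its mean outcome by $\mu$. That mean starts at no more than $1$ and must end at no less than $c$. The $n$ types therefore share a fixed budget of $1-c$, and the worst case divides it equally among them.

\begin{corollary}\label{c:nested}
Suppose the types are simple and nested, and $\gamma\in(0,1)$. Let $\rho=\rho_n(c)$. The equilibrium welfare loss is at most
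\begin{equation}\label{e:loss}
c\,(1-\rho)\min\{1,\underline\gamma/\underline\rho\},
\end{equation}
and this bound is tight when $C_n\neq\emptyset$. Its maximum over $c$ is $L_n(\gamma)$. Furthermore, $L_n(\gamma)$ increases in $n$, and
\[
\lim_{n\rightarrow\infty}L_n(\gamma)=\frac{1-r}{1+\ln(1/r)}\leq r^{\ast},\qquad\text{where }r=\min\{\underline\gamma,r^{\ast}\}
\]
and $r^{\ast}=0.3178\ldots$ is the root of $1/r=2+\ln(1/r)$ in $(0,1)$.
\end{corollary}

\begin{proof}
The bound and its tightness follow from Proposition \ref{p:nested} and Lemma \ref{l:poly}. The map $c\mapsto\rho_n(c)$ is a bijection of $(0,1)$, with inverse $c_n(r)=1/(1+n(r^{-1/n}-1))$. In terms of $r=\rho_n(c)$, the bound is
\[
\frac{c_n(r)}{r}\cdot r(1-r)\min\{1,\underline\gamma/\underline r\}.
\]
The first factor weakly decreases in $r$, because its reciprocal $nr^{1-1/n}-(n-1)r$ has derivative $(n-1)(r^{-1/n}-1)\geq0$. The rest of the expression is symmetric about $\frac12$. We may therefore assume $r\leq\frac12$. On $[\underline\gamma,\frac12]$ the bound equals $\underline\gamma(1-r)c_n(r)/r$, which decreases. On $(0,\underline\gamma]$ it equals $(1-r)c_n(r)$. Its maximum is thus $L_n(\gamma)$.

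As $n$ grows, $n(r^{-1/n}-1)$ decreases to $\ln(1/r)$. The derivative of $(1-r)/(1+\ln(1/r))$ has the sign of $1/r-2-\ln(1/r)$. This function therefore rises up to $r^{\ast}$, where its value is $r^{\ast}$, and then falls.
\end{proof}

For $n\geq2$, $L_n(\gamma)$ exceeds $\gamma(1-\gamma)$ at every $\gamma\in(0,1)$. The gap is most pronounced when the preference shock is rare. As $\gamma\rightarrow0$, we have $L_n(\gamma)\sim\gamma^{1/n}/n$ for fixed $n$, and $\sup_nL_n(\gamma)\sim1/\ln(1/\gamma)$. The loss vanishes with $\gamma$ uniformly in the number of types, but only logarithmically.\bigskip

\noindent\textit{Comment: A type without controls.} The assumption $C_n\neq\emptyset$ served only to let type $n$ tell blocks apart. If $C_n=\emptyset$, the upper bounds remain valid, and the bounds for $n-1$ types can be approached by setting $\lambda_n=0$. Moreover, the single block of Step 3, or its mirror image, approaches the loss $(1-\underline\gamma)c_n(\underline\gamma)$ when $\hat c=c_n(\underline\gamma)$ and $c\uparrow\hat c$. So $L_n(\gamma)$ is still tight whenever the maximum that defines it occurs at $r=\underline\gamma$, and the asymptotic rates are unaffected.

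\section{Analysis: General Data Types}

I now allow types to adjust for variables they do not observe. Define
\[
\theta_n(c)=\frac{1-c^{n-1}}{1-c^n}.
\]
Let $N^{\ast}$ be the type space with $C_i=\{i\}$ and $D_i=\{i,\ldots,n\}\cup\{n+i\}$. In $N^{\ast}$, $iPj$ holds exactly when $i\leq j$, so $P$ is a linear order.

\begin{proposition}\label{p:ordered}
Suppose the $n$ types are ordered. In every equilibrium, the distribution of $(t,a)$ belongs to $\Pi(c^n,\theta_n(c))$. For the type space $N^{\ast}$, every member of this set with $\pi(t=1)=\gamma\in(0,1)$ is attainable.
\end{proposition}

\begin{proof}
Write $\theta=\theta_n(c)$.

\step{1} The inequalities.

Fix an equilibrium and an action $a$. Using the functions of Lemma \ref{l:peel}, let
\[
F_i=\E[f_i^a],\qquad Y_i=\E[yf_i^{\bar a}],\qquad Z_i=\E[(1-y)f_i^{\bar a}].
\]
Each of these weakly increases in $i$. For $0\leq i\leq n-1$, define
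\[
h_i=c^{i-n},\qquad\xi_i=\theta+h_i-\frac1c,\qquad\Psi_i=h_i(F_i+\theta Y_i)+\xi_iZ_i .
\]
The definition of $\theta$ gives $\xi_0=\theta h_0$. Since $\xi_i-\theta h_i$ decreases in $i$, we have $\xi_i\leq\theta h_i$ throughout.

Let $1\leq i\leq n-1$. Applying Lemma \ref{l:peel}(iii) to each of the two actions,
\begin{align*}
F_i-F_{i-1}&\leq\kappa\bigl(\E[yf_{i-1}^a]+Z_{i-1}\bigr),\\
(Y_i-Y_{i-1})+(Z_i-Z_{i-1})&\leq\kappa\bigl(Y_{i-1}+\E[(1-y)f_{i-1}^a]\bigr).
\end{align*}
Multiply the first inequality by $h_i$ and the second by $\theta h_i$, and add. Using $\xi_i\leq\theta h_i$, $Z_i\geq Z_{i-1}$ and $\theta\leq1$, we obtain
\[
\Psi_i\leq(1+\kappa)h_i(F_{i-1}+\theta Y_{i-1})+(\xi_i+\kappa h_i)Z_{i-1}=\Psi_{i-1},
\]
where the equality holds because $1+\kappa=1/c$. Next, Lemma \ref{l:peel}(iv), applied to both actions, gives
\[
p(a)+\theta p(\bar a)=F_n+\theta(Y_n+Z_n)\leq\frac1c(F_{n-1}+\theta Y_{n-1})+\theta Z_{n-1}=\Psi_{n-1}.
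\]
Finally, by Lemma \ref{l:peel}(i),
\[
\Psi_0=c^{-n}\bigl(\E[f_0^a]+\theta\,\E[f_0^{\bar a}]\bigr)\leq c^{-n}(\pi_{aa}+\theta\pi_{\bar a\bar a}).
\]
Together these inequalities say that $G_a+\theta G_{\bar a}\geq0$ for $\rho=c^n$.

\step{2} A common design for $H_1$ and $T_1$.

Fix $\hat c\in(c,1)$ and a small $\zeta>0$, and let $\nu$ denote mass before normalization. Both blocks contain states $1,\ldots,n$ with $(t,y)=(0,1)$, and states $1^{\ast},\ldots,n^{\ast}$ with $(t,y)=(0,0)$. Each starred state has mass $\zeta$. Further states are added below.

For each type $i$, I specify a set of states $B_i$ and one or two disjoint subsets of $B_i$, called his \textit{pools}. He is to play $1$ on $B_i$ and $a=t$ elsewhere. The variable $x_i$ reports the block and whether the state is in $B_i$. The variable $x_{n+i}$ reports the pool if the state is in one of type $i$'s pools, and reports the state itself otherwise. Each pool of type $i$ will be contained in or disjoint from every $B_j$, $j\geq i$. His $D_i$-cells are therefore his pools and singletons. In particular, $\Delta_i=0$ outside $B_i$.

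\step{3} The block $H_1$.

Add a state $0$ with $t=y=1$, and set $\nu\{0,\ldots,j\}=\hat c^{-j}$ for $j=0,\ldots,n$. Let
\[
B_i=\{0,1,\ldots,i\}\cup\{1^{\ast},\ldots,i^{\ast}\}.
\]
Type $i$ has the single pool $\{0,\ldots,i-1\}\cup\{i^{\ast}\}$. By Lemma \ref{l:cell} with $s=i^{\ast}$, his estimate on $B_i$ is, in the limit,
\[
\frac{\nu\{0,\ldots,i-1\}}{\nu(B_i)}=\frac{\hat c^{-(i-1)}}{\hat c^{-i}+i\zeta}.
\]
This exceeds $c$ for small $\zeta$, so we have an equilibrium for small $\eta$. Type $n$ always plays $1$, and $p(t=1)\rightarrow\hat c^{\,n}$ as $\zeta\rightarrow0$. Letting $\hat c\downarrow c$ yields $H_1$.

\step{4} The block $T_1$.

If $n=1$, then $T_1=O_0$. So let $n\geq2$. Add a state $0$ with $t=y=0$, and a state $0^{\ast}$ with $t=y=1$ and mass $\zeta$. Set
\[
\nu\{0,\ldots,j\}=\hat c^{-j}\quad(0\leq j\leq n-1),\qquad\nu\{1,\ldots,n\}=\hat c^{-n}-\hat c^{-1}.
\]
Thus $\nu\{1,\ldots,n-1\}=\hat c\,\nu\{1,\ldots,n\}$, and all masses are positive. Let
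\[
B_i=\{0,\ldots,i\}\cup\{0^{\ast},\ldots,i^{\ast}\}\quad(i<n),\qquad B_n=\{1,\ldots,n\}\cup\{1^{\ast},\ldots,n^{\ast}\}.
\]
Every type $i$ has the pool $\{1,\ldots,i-1\}\cup\{i^{\ast}\}$. Every type $i<n$ also has the pool $\{0,0^{\ast}\}$.

On $\{0,0^{\ast}\}$, type $n$ plays $a=t=y$. The estimated effect within this pool is therefore $1$ in the limit. Lemma \ref{l:cell} with $s=i^{\ast}$ applies to the other pool. Hence, in the limit, type $i$'s estimate on $B_i$ is
\[
\frac{\zeta+\nu\{0,\ldots,i-1\}}{\nu(B_i)}\quad\text{if }i<n,\qquad\frac{\nu\{1,\ldots,n-1\}}{\nu(B_n)}\quad\text{if }i=n.
\]
Both ratios tend to $\hat c$ as $\zeta\rightarrow0$, so we have an equilibrium for small $\zeta$ and then small $\eta$. As $\eta\rightarrow0$, $\zeta\rightarrow0$ and $\hat c\downarrow c$, the probability of $t=1$ vanishes and
\[
\frac{\pi_{01}}{\pi_{00}}\rightarrow c^{-n}-c^{-1}=\frac{\theta(1-c^n)}{c^n}=\frac{\phi}{1-\phi}.
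\]
This is $T_1$. Lemma \ref{l:poly} and Section \ref{s:build} complete the proof.
\end{proof}

\begin{corollary}\label{c:ordered}
For $\gamma,c\in(0,1)$, the supremum of the equilibrium welfare loss over all environments with $n$ ordered types is
\[
c\left[\phi+(1-c^n-\phi)\min\left\{1,\frac{\min\{\gamma,1-\gamma\}}{\min\{c^n,1-c^n\}}\right\}\right],\qquad\phi=\frac{1-c^{n-1}}{1-c^{n-1}+c^n}.
\]
Its maximum over $\gamma$ and $c$ is $n/(n+1)^{1+1/n}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:poly} to Proposition \ref{p:ordered}. The maximum over $\gamma$ is $c(1-c^n)$, which is largest at $c^n=1/(n+1)$.
\end{proof}

Adjustment changes the picture in two ways. First, a type who adjusts can extend his error to states with good outcomes, because he evaluates them in separate cells. There is no longer a shared budget, and each type can enlarge the region of error by the factor $1/c$. For any fixed $\gamma\in(0,1)$, the worst-case loss tends to $c$ as $n$ grows.

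Second, the loss is discontinuous at $\gamma=0$ once $n\geq2$. By Spiegler's Proposition 1, it is zero for $N^{\ast}$ when $\gamma=0$. Yet it can approach $c\phi$ for every $\gamma\in(0,1)$. With two types and $c=\frac12$, this is $\frac13$. In the block $T_1$, a tiny group with $t=1$ misleads the rare types in a region where most DMs act correctly, and the resulting errors mislead the majority elsewhere.

For every finite $n$, ordered types still act correctly with probability at least $c^n$. The last result shows that the ordering is necessary for any such guarantee. Its construction adapts the one in Spiegler's Proposition 2.

\begin{proposition}\label{p:cycle}
If the types are not ordered, then for all $\gamma,c\in(0,1)$, every distribution $\pi$ with $\pi(t=1)=\gamma$ is attainable.
\end{proposition}

\begin{proof}
Draw an arrow from $i$ to $j$ when $C_j\not\subseteq D_i$. If this graph had no cycle, we could enumerate the types so that all arrows point to lower indices, and they would be ordered. Let $M$ be the set of types on a cycle, and let $\lambda$ be uniform on $M$. The remaining types do not affect the data and can be assigned any best replies. Every type in $M$ has $C_i\neq\emptyset$, so we can mix blocks by appending the block's name to every variable. By symmetry, it suffices to approximate $\pi_{01}=1$.

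Let $t=0$ in all states. In the main state, which has probability $1-K\zeta$, all variables equal $1$ and $y=1$. For each $k$, there is a state of probability $\zeta$ in which only $x_k$ equals $0$, and $y=0$. Type $i\in M$ is to play $1$ when all his conditioning variables equal $1$, and $a=t$ otherwise.

In the latter case $y=0$ for sure, and $\Delta_i=0$. In the former case, consider the $D_i$-cell $w$ that contains the main state. There are $j\in M$ and $k\in C_j\setminus D_i$. The state with $x_k=0$ lies in $w$, and type $j$ plays $0$ there. No type in $M$ plays $0$ in the main state. Hence $\E[y\mid a=0,w]\rightarrow0$ as $\varepsilon\rightarrow0$. Both $\E[y\mid a=1,w]$ and $p(w)$ tend to one as $\zeta\rightarrow0$, and therefore so does $\Delta_i$. The profile is an equilibrium for small $\zeta$, and $\pi_{01}\geq1-K\zeta$.
\end{proof}

\section{Conclusion}

When preferences vary and the outcome distribution is unrestricted, the protection that equilibrium offers against bad controls comes in three degrees. Nested conditioning keeps the loss below $0.318$, and drives it to zero as preference shocks become rare, uniformly in the number of types. Ordered types who also adjust retain a guarantee, but it weakens with each additional type and the loss need not vanish with the shocks. Types that are not ordered have no guarantee.

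The characterizations treat the population shares $\lambda$ as part of the worst case, and the extremal examples make the more sophisticated types rare. I have not determined the tight bound for a given $\lambda$, for each particular ordered type space, or for non-simple types under the restriction that $y$ is independent of $x$ given $t$. The upper bounds of this paper apply in all three cases.

\end{document}
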